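# Two-Variable Non-Abelian Zeta Functions for Function Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach to a curve over a finite field a rank $r$ zeta function in two variables $(s,w)$, which records the masses of the Brill-Noether loci of integral slope. At $w=1$ it is Weng's zeta function, and for $r=1$ it is Pellikaan's. We locate its zeros when $r$ is large in terms of the genus. For every real $w\ge2$, all zeros apart from one real pair lie on the critical line. For $0<w<2$, $w\neq1$, none does. The proof rests on two counting theorems valid for every curve over every finite field: a Cohen-Lenstra law for $h^0$, and a higher rank version of Martens' theorem.

Let $C$ be a smooth, projective, geometrically connected curve of genus $g\ge2$ over $\mathbb F_q$. In [We1], Weng built zeta functions from semi-stable bundles on $C$, in order to reach non-abelian information about the curve. In [We2] he restricted the count to integral slopes and conjectured a Riemann Hypothesis. Results toward it include genus one [WZ1], ranks two and three (see [We3]), and genus two in large rank [Sh]. However, these functions turn out to be determined by the Artin zeta function ([MR], [WZ2]). They keep only the first moment of $q^{h^0}$.

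Here we keep all moments. For real $w>0$, set
$$\zeta_{C,r}(s,w):=\sum_{V}\frac{q^{w\,h^0(V)}-1}{\#\mathrm{Aut}(V)}\,q^{-s\,d(V)},\qquad \mathrm{Re}(s)>w,$$
where $V$ runs over the semi-stable bundles of rank $r$ and integral slope. This function has period $2\pi\sqrt{-1}/(r\log q)$ in $s$, has $2g$ zeros in each period, and satisfies a functional equation under $s\mapsto w-s$. Already at $w=2$ it is not determined by the Artin zeta function.

**Main Theorem.** *Let $C$ be any curve of genus $g\geq 2$ over any finite field.*

(a) *If $r\ge r_0(g)$ and $w\ge2$, then the $2g$ zeros of $\zeta_{C,r}(s,w)$ are simple. Exactly $2g-2$ of them lie on $\mathrm{Re}(s)=w/2$. The other two are real and lie in $(0,w)$.*

(b) *If $0<w<2$, $w\ne1$ and $r\ge r_0(g,w)$, then no zero lies on $\mathrm{Re}(s)=w/2$.*

So in large rank, Weng's value $w=1$ is the only one below $2$ at which a Riemann Hypothesis can hold. The theorem does not settle his conjecture at $w=1$, it says nothing about small ranks, and we do not compute $r_0$. The rank one function is due to Pellikaan [P]. Its analogue for number fields is due to van der Geer and Schoof [GS], and its zeros over $\mathbb Q$ were studied by Lagarias and Rains [LR].

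The paper has two chapters. Chapter I counts semi-stable bundles with a given number of sections, which [We1, I.3] does in rank two and genus two. We obtain an asymptotic formula when $h^0$ and $h^1$ are somewhat less than the rank, and an upper bound in the whole special range. Chapter II deduces the Main Theorem.

Throughout, constants in $O(\cdot)$, $\ll$ and $\asymp$ depend only on $g$.

# Chapter I. Counting Brill-Noether Loci

## I.1. Preparations

**1.1. Masses.** Write $r(V),d(V),\mu(V)$ for rank, degree and slope, $K$ for the canonical bundle, $F$ for the function field, and $Z(t)$ for the Artin zeta function, with $\zeta_C(s)=Z(q^{-s})$. By Riemann-Roch,
$$\chi(A,B):=\dim\mathrm{Hom}(A,B)-\dim\mathrm{Ext}^1(A,B)=r(A)r(B)\big(\mu(B)-\mu(A)+1-g\big).$$
Set $\eta_k:=\prod_{i=1}^k(1-q^{-i})$, so that $\eta_k\ge\eta_\infty>1/4$.

Give each bundle the mass $1/\#\mathrm{Aut}(V)$. By Siegel's formula [HN] and Weil's bounds, the bundles of rank $r$ and degree $d$ have total mass
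$$M_r=\frac{\#\mathrm{Pic}^0(C)}{q-1}\,q^{(r^2-1)(g-1)}\zeta_C(2)\cdots\zeta_C(r)\asymp q^{r^2(g-1)}.$$
Dividing by $M_r$ gives a probability measure $\mathbb P$ on them, with expectation $\mathbb E$. We write "ss" for the event that $V$ is semi-stable, and put
$$\mu:=d/r,\qquad u:=r(g-1)-d=h^1(V)-h^0(V).$$

**1.2. Mean Values.** Let $\mathrm{Inj}(A,V)$ be the number of injective sheaf maps $A\to V$.

**Lemma.** *For a fixed bundle $A$, we have $\mathbb E\,\mathrm{Inj}(A,V)=q^{\chi(A,V)}$ if $r(A)<r$, and $\mathbb E\,\mathrm{Inj}(A,V)\ll q^{\chi(A,V)}$ if $r(A)=r$.*

*Proof.* The first statement is the mean value theorem of Siegel and Weil for $SL_r$ acting on $r\times r(A)$ matrices of maximal rank. The group and the stabilizer have Tamagawa number one ([W, Ch. III]), and the integral adelic points of $\mathcal Hom(A,V)$ have volume $q^{\chi(A,V)}$.

If $r(A)=r$, then $M_r\,\mathbb E\,\mathrm{Inj}(A,V)$ is the number of bundles containing $A$ with colength $e=d-d(A)$. This is the coefficient of $t^e$ in $\prod_{i=0}^{r-1}Z(q^it)$. There are $O(q^e)$ effective divisors of degree $e$, so the coefficient is $O(q^{re})$. ∎

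**1.3. Clifford Bounds.** The Clifford Lemma ([B-PGN, Thm 2.1]) says that $h^0(V)\le r+d/2$ if $V$ is semi-stable and $0\le\mu\le2g-2$. Define the *excess*
$$\sigma(V):=h^0(V)-d(V)/2=\sigma(K\otimes V^\vee).$$
Let $\rho(V)$ be the rank of the subsheaf generated by $H^0(V)$, and put $\rho'(V):=\rho(K\otimes V^\vee)$. For $V$ as in the Clifford Lemma, the Harder-Narasimhan factors of this subsheaf have slopes in $[0,\mu]$. Applying the Clifford Lemma to them gives
$$h^0(V)\le\rho(V)(1+\mu/2),\qquad\text{hence}\qquad \sigma(V)\le\min\{\rho(V),\rho'(V)\}.\tag{1}$$

We also need the following bound, in the spirit of Re [Re].

**Lemma.** *Let $V$ be semi-stable of integral slope $1\le\mu\le g-1$. Then $\sigma(V)\le(1-1/g)r$, unless $C$ is hyperelliptic and $\mu$ is even.*

*Proof.* Suppose first that $C$ is hyperelliptic. Its pencil $H$ of degree two is defined over $\mathbb F_q$. The sequence $0\to H^{-1}\to\mathcal O^2\to H\to0$ shows that
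$$i\mapsto\sigma(V\otimes H^i)\ \text{ is convex, for every bundle }V.\tag{2}$$
A semi-stable bundle of slope $-1$ or $2g-1$ has excess $r/2$. So $\sigma(V)\le r/2$ for odd $\mu$.

Now let $C$ be non-hyperelliptic, and work over $\overline{\mathbb F}_q$. A general canonical divisor is reduced and in linearly general position ([Ra] covers positive characteristic). Choose $g-2$ of its points $x_1,\dots,x_{g-2}$. Then $N=K(-\sum x_i)$ is a base point free pencil of degree $g$, and evaluation of $H^0(V)$ at each $x_i$ has rank $\rho(V)$.

Let $P_i\subset H^0(K\otimes V)$ be the image of $H^0(K(-x_1-\dots-x_i))\otimes H^0(V)$. Evaluation at $x_i$ gives $\dim P_{i-1}\ge\dim P_i+\rho(V)$. Since $H^0(V\otimes N^{-1})=0$, we have $\dim P_{g-2}=2h^0(V)$. Thus
$$2h^0(V)+(g-2)\rho(V)\le h^0(K\otimes V)=d+r(g-1).$$
By (1), $g\,\sigma(V)\le r(g-1)$. ∎

## I.2. The Cohen-Lenstra Law

Let $N_m(V)$ be the number of $\mathbb F_q$-linearly independent $m$-tuples in $H^0(V)$, and put $I_m(V):=\mathrm{Inj}(\mathcal O^m,V)$. By 1.2, $\mathbb E\,I_m=q^{-mu}$ for $m<r$. We show that the remaining tuples and the unstable bundles contribute little. We then recover the distribution from its moments, as Heath-Brown [HB] did for Selmer groups.

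**2.1. Quotients of Trivial Bundles.** Call a quotient bundle $\mathcal O^m\to A$ *non-degenerate* if $\mathbb F_q^m\to H^0(A)$ is injective.

**Lemma.** *There are $O(q^{me})$ non-degenerate quotients of $\mathcal O^m$ of rank $a$ and degree $e$. If $b:=m-a\ge1$, there are none unless $a\geq 1$ and $e\ge b+1$.*

*Proof.* We may assume $a,b\ge1$. In each $GL_m(\mathbb F_q)$-orbit of such quotients, a proportion at least $\eta_a$ have their first $a$ sections independent over $F$. It suffices to count these.

Such a quotient gives a torsion sheaf $T=A/\mathcal O^a$ of degree $e$, a nonzero class $\epsilon\in\mathrm{Ext}^1(T,\mathcal O^a)$, and a surjection $\beta:\mathcal O^b\to T$. The map $\beta$ is injective on $\mathbb F_q^b$, and $\beta^*\epsilon=0$. The quotient is recovered from these data and one of the $q^{ab}$ lifts of $\beta$.

The map $\beta^*:\mathrm{Ext}^1(T,\mathcal O)\to H^1(\mathcal O)^b$ is dual to $H^0(K)^b\to H^0(T\otimes K)$. It has rank at least $b$, because over $\overline{\mathbb F}_q$ some differential vanishes nowhere on the support of $T$. So $\epsilon$ lies in a space of dimension at most $a(e-b)$, and in particular $e>b$. Since $\mathrm{Aut}(T)$ acts freely on the data, their number up to isomorphism is at most
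$$\sum_T\frac{q^{be}\,q^{a(e-b)}\,q^{ab}}{\#\mathrm{Aut}(T)}=q^{me}\sum_T\frac1{\#\mathrm{Aut}(T)}.$$
The last sum is the coefficient of $t^e$ in $\prod_{i\ge1}Z(q^{-i}t)$ (see [CL]), which is $O(1)$. ∎

Now $N_m(V)=\sum_A\mathrm{Inj}(A,V)$, where $A$ runs over the non-degenerate quotients. Also $\chi(A,V)=-au-re$. So for $m<r$,
$$0\le\mathbb E(N_m-I_m)\ll\sum_{b=1}^{m-1}q^{-(m-b)u-(r-m)(b+1)}.\tag{3}$$
If $h^0\ge m$ then $N_m\ge q^{m^2}/4$. Hence for $1\le m<r$,
$$\mathbb P(h^0\ge m)\ll\begin{cases}q^{-m^2-u},&u\ge0;\\ q^{-m^2-u-r+1},&u\ge r,\ m\ge2.\end{cases}\tag{4}$$

**2.2. Unstable Bundles.** Define $\varepsilon_m$ by $\mathbb E(1_{\rm ss}I_m)=q^{-mu}(1-\varepsilon_m)$.

**Lemma.** *Let $m<r$ and $u\ge0$.*

(a) *If $t:=r-m-u\ge1$, then $\varepsilon_m\ll r^4q^{-t/2}$.*

(b) *If $m\le2$ and $u=0$, then $\varepsilon_m\ll r^4q^{-(g-1)(r-2)}$.*

(c) *If $m\le1$ and $\mu\in\{0,1,\dots,g-1\}$, then $\varepsilon_m\ll q^{1-r}$.*

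*Proof.* An unstable $V$ is an extension $0\to U\to V\to G\to0$ with $G$ semi-stable and $\mu(G)<\mu$. Let $r_1,r_2$ be the ranks of $U,G$. An injection $\mathcal O^m\to V$ induces a sequence $0\to W\to\mathcal O^m\to A\to0$ and injections $W\to U$, $A\to G$.

Fix $U$, $G$, this sequence and these two injections. The map $\mathrm{Ext}^1(G,U)\to\mathrm{Ext}^1(A,U)$ is onto. So there are $\#\mathrm{Ext}^1(G,U)\,q^{\chi(A,U)}$ pairs consisting of an extension class and a compatible map $\mathcal O^m\to V$. Each extension class carries the mass $1/(\#\mathrm{Hom}(G,U)\,\#\mathrm{Aut}\,U\,\#\mathrm{Aut}\,G)$.

Sum over $U$ and $G$ using 1.2, and note that $M_{r_1}M_{r_2}/M_r\asymp q^{\chi(U,G)+\chi(G,U)}$. We obtain
$$\varepsilon_m\ll\sum_{r_1}\ \sum_{d(U)>r_1\mu}\ \sum_A q^{\chi(U,G)-\chi(W,G)}.$$
Here $A$ runs over the quotients with $r(W)\le r_1$ that embed in some semi-stable bundle of rank $r_2$ and slope $<\mu$. In particular $e:=d(A)\le r_2\mu$. The exponent equals
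$$-r_2\big[(r_1-r(W))(g-1-\mu(G))+d(U)+e\big].\tag{5}$$

In case (c), $A$ is $0$ or $\mathcal O$, and $d(U)=r_1\mu+i$ with $i\geq1$. The bracket in (5) is at least $r_1-1+i$. Summing gives (c).

For (a) and (b), let $m_1$ and $m_2$ be the dimensions of the kernel and image of $\mathbb F_q^m\to H^0(A)$. Then $m_1\le r_1$. By 2.1 there are $O(q^{m_1m_2+m_2e})$ quotients with given $r(A),m_2,e$. Drop the first term in the bracket of (5) and sum over $d(U)$. This leaves $O(r^4)$ terms, each $O(q^X)$ with
$$X=m_1m_2+(m_2-r_2)e-r_1r_2\mu.$$

Suppose $m_2\le r_2$. Then $X\le m_1m_2-r_1r_2\mu$, which suffices for (b). Since $xy/(x+y)$ increases in each variable, $m_1m_2\le r_1r_2m/r$. In (a) we have $\mu\ge(m+t)/r$, so $X\le-r_1r_2t/r\le-t/2$.

Suppose $m_2>r_2$. Then $X\le m_1m_2-r_2\mu(r-m_2)$. In (b) this forces $m_1=0$, $m_2=2$, $r_2=1$, and the bound suffices. For (a), note that some nonzero section of $G$ over $\overline{\mathbb F}_q$ has a zero. Hence $\mu>\mu(G)\ge1$, so $g\ge3$ and $1-\mu/2\le u/2r$. The Clifford Lemma gives $m_2\le r_2(1+\mu/2)$. As $r-m_2=m_1+u+t$,
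$$X\le r_2\big[(1-\mu/2)m_1-\mu(u+t)\big]\le-t.\qquad∎$$

**2.3. The Distribution of $h^0$.**

**Theorem.** *Let $k,l\ge0$ satisfy $k-l=d-r(g-1)$, and suppose $t:=r-\max\{k,l\}\ge2$. Then*
$$\mathbb P(\mathrm{ss},\,h^0=k)=q^{-kl}\,\frac{\eta_\infty}{\eta_k\,\eta_l}\,\big(1+O(r^4q^{-t/2})\big).$$

The main term is the rank distribution of Cohen and Lenstra [CL]. It does not depend on $C$.

*Proof.* By Serre duality we may assume $u=l-k\ge0$. Write $\binom hm_q$ for the number of $m$-dimensional subspaces of $\mathbb F_q^h$. By (3) and Lemma 2.2(a), for $m+u<r$,
$$\mathbb E\Big[1_{\rm ss}\binom{h^0}m_q\Big]=\frac{q^{-mu-m^2}}{\eta_m}\big(1+O(r^4q^{-(r-m-u)/2})\big).\tag{6}$$
The $q$-binomial theorem gives
$$1_{h=k}=\sum_{i\ge0}(-1)^iq^{i(i-1)/2}\binom{k+i}k_q\binom h{k+i}_q.$$
For $h>k$, successive terms have ratio $(q^{h-k}-q^i)/(q^{i+1}-1)$ in absolute value. So their absolute values are unimodal, and their sum is zero. It follows that, for every $h$, keeping only the terms $i<t-1$ makes an error no larger than the term $i=t-1$.

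Take expectations. By (6), for $i\le t-1$ the $i$-th term becomes
$$\frac{q^{-kl}}{\eta_k}\cdot\frac{(-1)^iq^{-i(i+1)/2-il}}{\eta_i}\big(1+O(r^4q^{-(t-i)/2})\big).$$
By Euler's identity, the middle factors, summed over all $i\ge0$, give $\eta_\infty/\eta_l$. The errors and the omitted terms total $O(q^{-kl}r^4q^{-t/2})$. ∎

## I.3. A Martens Theorem in Higher Rank

**3.1. Statement.** For line bundles, Martens [Ma] showed that the locus $h^0=k$, $h^1=l$ (with $k,l\geq 1$) has codimension at least $k+l-1$. The exponent below reduces to this when $a=a'=1$. Since $q$ is fixed, we need a count of points, and a bound for the dimension would not suffice.

**Theorem.** *Let $0\le\mu\le2g-2$ and $l=k+u$. Then*
$$\mathbb P(\mathrm{ss},\ h^0=k,\ \rho=a,\ \rho'=a')\le q^{-(al+a'k-aa')+O(r^{13/7})}.$$

We remove sections by random Hecke modifications at points of large degree. The difficulty is to keep $\rho$ from dropping quickly. The next lemma deals with this.

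**3.2. A Lemma from Linear Algebra.**

**Lemma.** *Let $\kappa/\mathbb F_q$ be an extension of prime degree $\delta$, and $\Gamma$ a finite-dimensional $\mathbb F_q$-space. Let $\Lambda\subset\mathrm{Hom}_{\mathbb F_q}(\Gamma,\kappa)$ be a $\kappa$-subspace with no common kernel, such that $\dim_{\mathbb F_q}\Gamma\ge\dim_\kappa\Lambda+\delta^6$. Then at least half of the $\varphi\in\Lambda$ have the following property: $\varphi$ is onto, and every $\psi\in\Lambda$ vanishing on $\ker\varphi$ lies in $\kappa\varphi$.*

*Proof.* Put $\mathcal A=\mathrm{End}_{\mathbb F_q}(\kappa)\supset\kappa$. For $\tau\in\mathcal A$ let $c(\tau):=\dim_{\mathbb F_q}(\tau\Lambda+\Lambda)/\Lambda$. Then $c$ vanishes on $\kappa$, and $c(\tau\tau')\le c(\tau)+c(\tau')$.

Let $\tau\notin\kappa$. The algebra generated by $\kappa$ and $\tau$ acts irreducibly on $\kappa$, and its commutant is a proper subfield of $\kappa$ containing $\mathbb F_q$. As $\delta$ is prime, this algebra is $\mathcal A$. So $\mathcal A$ has a basis of $\delta^2$ words in $\kappa$ and $\tau$, each containing $\tau$ at most $\delta^2$ times. Since $\Lambda$ has no common kernel, $\mathcal A\Lambda=\mathrm{Hom}(\Gamma,\kappa)$. Therefore
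$$\delta^7\le\dim_{\mathbb F_q}\mathcal A\Lambda/\Lambda\le\delta^4c(\tau).$$
Thus $\tau\varphi\in\Lambda$ for a proportion $q^{-c(\tau)}\le q^{-\delta^3}$ of the $\varphi\in\Lambda$.

There are fewer than $q^{\delta^2}$ choices of $\tau$. So at least half of the $\varphi$ satisfy $\tau\varphi\notin\Lambda$ for all $\tau\notin\kappa$. Such a $\varphi$ is onto, since otherwise some nonzero singular $\tau$ kills it. Any $\psi\in\Lambda$ vanishing on $\ker\varphi$ has the form $\tau\varphi$, and then $\tau\in\kappa$. ∎

**3.3. Proof of the Theorem.** We may assume that $r$ is large and that the event is non-empty, so that $k,l\le rg$. Choose a prime $\delta$ between $r^{1/7}$ and $2r^{1/7}$.

Let $S_0$ be the set of bundles in the statement. Let $S_i$ be the set of bundles $V$ of rank $r$ and degree $d-i\delta$ which are subsheaves of some $V_0\in S_0$ and satisfy
$$h^0(V)=k-i\delta,\qquad\rho(V)\ge a-i.$$
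For such $V$ we have $h^1(V)=l$, so $\mathrm{Hom}(V,K)=\mathrm{Hom}(V_0,K)$. Also $\rho(V)\le a$. Computing each probability in the appropriate degree, we claim that
$$\mathbb P(S_i)\le4q^{-\delta(a'-1)}\,\mathbb P(S_{i+1})\qquad\text{if }k-i\delta\ge a+\delta^6.\tag{7}$$

Take a random bundle $V$ of degree $d-i\delta$, a uniform closed point $x$ of degree $\delta$, and a uniform nonzero functional $\varphi:V|_x\to\kappa(x)$. Put $V'=\ker(V\to\kappa(x))$. Inclusions $V'\subset V$ correspond equally to hyperplanes in $V|_x$ and to lines $\ell=\ker(V'|_x\to V|_x)$ in $V'|_x$. So $V'$ is distributed according to $\mathbb P$, and given $(V',x)$ the line $\ell$ is uniform.

For $V\in S_i$, call $x$ *good* if the values at $x$ of $H^0(V)$ and of $\mathrm{Hom}(V,K)$ span $\kappa(x)$-spaces of dimensions $\rho(V)$ and $a'$. Subbundles of $V$ and of $K\otimes V_0^\vee$ have degree at most $r(2g-2)$, and $V_0/V$ has degree at most $k$. Taking wedge products of generically independent sections shows that only $O(r)$ points fail to be good. So at least half of the points of degree $\delta$ are good.

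No nonzero section of $V$ vanishes at $x$, because $\delta>2g-2$. For good $x$ we may thus apply Lemma 3.2, with $\Gamma=H^0(V)$ and $\Lambda$ the space of restrictions of functionals on $V|_x$. For at least half of the $\varphi$, it shows that $h^0(V')=h^0(V)-\delta$, and that the values of $H^0(V')$ in $V|_x$ span a space of dimension $\rho(V)-1$. Then $V'\in S_{i+1}$. So the event
$$V\in S_i,\qquad x\text{ good},\qquad V'\in S_{i+1}$$
has probability at least $\mathbb P(S_i)/4$.

On this event every map $V'\to K$ extends to $V$, and hence kills $\ell$. The values of these maps at $x$ span a space of dimension at least $a'-1$. So $\ell$ lies in a subspace of codimension at least $a'-1$ determined by $(V',x)$. The event therefore has probability at most $q^{-\delta(a'-1)}\mathbb P(S_{i+1})$. This proves (7).

Let $N$ be the first $i$ with $k-i\delta<a+\delta^6$. Then $N\delta\ge k-a-\delta^6$ and $N=O(r/\delta)$. Put $m=\max\{0,a-N-1\}<r$. Each $V\in S_N$ has $\rho(V)\ge m$, so $I_m(V)\ge\eta_m\,q^{mh^0(V)}$. By 1.2, $\mathbb P(S_N)\le4q^{-ml}$. Altogether
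$$\mathbb P(S_0)\le4^{N+1}q^{-N\delta(a'-1)-ml}\le q^{-a'(k-a)-al+O(r\delta^6+r^2/\delta)}.\qquad∎$$

**3.4. Corollary.** *Let $1\le\mu\le g-1$ and $\sigma:=k-d/2>0$. Then*
$$\mathbb P(\mathrm{ss},\,h^0=k)\le q^{-\sigma^2-\sigma r(g-1)-r(r-\sigma)/6+O(r^{13/7})}.$$

*Proof.* By (1), we may assume $\sigma\le r$, $a'\ge\sigma$ and $a\ge k/(1+\mu/2)\ge\sigma+(r-\sigma)/3$. Also $k\geq a$ and $l-\sigma=r(g-1)-d/2\ge r/2$. Hence
$$al+a'(k-a)\ge\sigma k+a(l-\sigma)\ge\sigma(k+l-\sigma)+r(r-\sigma)/6.$$
Finally $k+l-\sigma=\sigma+r(g-1)$, and there are $O(r^2)$ pairs $(a,a')$. ∎

# Chapter II. Two-Variable Zeta Functions

## II.1. Basic Properties

**1.1. Rationality and Functional Equation.** Put
$$n:=g-1,\qquad Q:=q^{rw},\qquad z:=q^{r(w/2-s)}.$$
As $C$ has a line bundle of degree one, the mass $\beta_r$ of the semi-stable bundles of rank $r$ is the same in every integral slope. By Lemma I.2.2(c), $\beta_r=M_r(1+O(q^{1-r}))$. Let
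$$a_j:=\mathbb E\big(q^{wh^0}-1\ \big|\ \mathrm{ss}\big)\quad\text{in slope }n-j.$$
Then $a_j=0$ for $j>n$, $a_n>0$, and $a_{-j}+1=Q^j(a_j+1)$ by Serre duality. Set
$$c_0:=a_0-1,\qquad c_j:=Q^{j/2}a_j\quad(1\le j\le n).$$
Summing the geometric series gives the following.

**Proposition.** *The function $\xi:=\beta_r^{-1}q^{rns}\zeta_{C,r}(s,w)$ equals*
$$\xi(z)=c_0+\sum_{j=1}^nc_j(z^j+z^{-j})+\left(1-\frac{Q^{1/2}-Q^{-1/2}}{Q^{1/2}+Q^{-1/2}-z-z^{-1}}\right).\tag{8}$$
*So $\xi$ is invariant under $s\mapsto w-s$, and it has $2g$ zeros in $z\in\mathbb C^*$.*

The critical line is the circle $|z|=1$. On it, the bracket in (8) is $O(Q^{-1/2})$ as $Q\to\infty$.

**1.2. Dependence on the Curve.**

**Proposition.** *Let $C$ have gonality $\gamma\le g-2$ over $\mathbb F_q$, and let $\nu$ be the number of $f\in F$ of degree $\gamma$. For $w=2$, with $C$ fixed and $r\to\infty$,*
$$a_0=q+2+(\nu+o(1))\,q^{-\gamma r}.$$

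*Proof.* We have $q^{2h^0}-1=(q+1)I_1+I_2+(N_2-I_2)$. By Lemma I.2.2(b), the first two terms contribute $q+2+o(q^{-\gamma r})$.

Non-degenerate line bundle quotients $A$ of $\mathcal O^2$ of degree $e$ correspond to non-constant $f\in F$ of degree $e$. There are $O(q^{2e})$ of them, and each has $\mathbb E\,\mathrm{Inj}(A,V)=q^{-re}$. For $e=\gamma$ the unstable $V$ are negligible, by Lemma I.2.2(c) applied to $V\otimes A^{-1}$. ∎

For example, over $\mathbb F_{139^2}$ the curves $y^2+x^{14}=1$ and $x^5+y^5=1$ have genus $6$. Both are covered by the Hermitian curve $x^{140}+y^{140}=1$, so both are maximal, and their Artin zeta functions agree. Their gonalities are $2$ and $4$. Hence their functions $\zeta_{C,r}(s,2)$ differ for all large $r$.

## II.2. The Coefficients

From now on $r$ is large in terms of $g$. The slope being understood, write $p(k):=\mathbb P(\mathrm{ss},h^0=k)$. In slopes $0,\dots,n$, the Clifford Lemma and (4) give
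$$p(k)=0\ \ (k>rg),\qquad p(k)\ll q^{-(r-1)^2}\ \ (k\ge r).\tag{9}$$

**2.1. Small $w$.** Put
$$\lambda:=\frac{q^w-1}{q-1},\qquad\Phi(w):=\sum_{k\ge0}\frac{\eta_\infty}{\eta_k^2}\,q^{wk-k^2}.$$

**Lemma.** *For $0<w\le3$,*
$$c_0=\Phi(w)-2+O(q^{-r/4}),\qquad c_j=q^{(w/2-1)jr}\big(\lambda+O(q^{-r/4})\big)\quad(1\le j\le n).$$
*Moreover $\Phi(1)=2$ and $\Phi(2)=q+3$.*

*Proof.* For $c_0$, use Theorem I.2.3 when $k\le r/4$, and (4) and (9) otherwise.

For $j\ge1$ we have $u=jr$. The difference $q^{wk}-1-\lambda(q^k-1)$ vanishes at $k=0,1$ and is $O(q^{3k})$. By (4) and (9), it contributes $O(q^{3-r-u})$ to $a_j$. By Lemma I.2.2(c), the mean of $q^{h^0}-1$ over semi-stable bundles is $q^{-u}(1+O(q^{1-r}))$.

At $u=0$, (6) shows that the means of $N_1$ and $N_2$ over semi-stable bundles tend to $1$ as $r\to\infty$. This gives the two values of $\Phi$. ∎

**2.2. The Leading Coefficient.** Put $\phi(\sigma):=w\sigma-\sigma^2-\sigma rn$.

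**Lemma.** *For $w\ge1$ and integers $1\le m\le r$, we have $a_n\gg q^{\phi(m)}$. Hence $a_n\ge q^{\phi(\sigma)-O(r)}$ for all real $\sigma\in(0,r]$.*

*Proof.* If $m>w$ then $\phi(m)\le\phi(1)$, so we may assume $m\le w$. Then $q^{wh^0}-1\gg q^{wm}\binom{h^0}m_q$.

Every extension of a semi-stable bundle of degree $0$ by $\mathcal O^m$ is semi-stable. Counting these extensions by mass gives, with $\beta_0=1$,
$$a_n\gg q^{wm}\,\frac{q^{m(r-m)n}\,\beta_{r-m}}{\#GL_m(\mathbb F_q)\,\beta_r}.$$
Now $\beta_i\asymp q^{i^2n}$ for all $i\geq 0$. Indeed, this holds by II.1.1 if $i=1$ or $q^{i-1}$ is large, and the trivial bundle suffices for the finitely many other pairs $(q,i)$. The first claim follows. For the second, take $m=\lceil\sigma\rceil$. ∎

In particular $c_n\gg q^{(w/2-1)rn}$.

**2.3. Large $w$.** For $1\le\mu\le n$ put $R_\mu:=q^{-wr\mu/2}a_{n-\mu}/a_n$. Thus $R_\mu=c_{n-\mu}/c_n$ for $\mu<n$, and $R_n=(c_0+1)/c_n$.

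**Proposition.** *Exclude the case where $C$ is hyperelliptic, $\mu$ is even and $w>gr$. Then $R_\mu\to0$ as $r\to\infty$, uniformly in $q$, $C$ and $w\ge3$.*

*Proof.* Work in slope $\mu$ and write $\sigma=k-r\mu/2$. Then
$$R_\mu\ll\sum_{1\le k\le rg}q^{w\sigma}p(k)/a_n,$$
and only terms with $\sigma\le r$ occur. We show that each term is $O(q^{-3r/8})$. Recall that $a_n\gg q^{w-1-rn}$.

*Suppose $3\le w\le r/2$.* Put $y=w/2-1\in[1/2,r/4]$. For $k<r$, (4) bounds the term by a constant times
$$q^{wk-k^2-w+1-yr\mu}\le q^{y^2-yr}\le q^{-3r/8}.$$
For $k\ge r$, (9) bounds it by $q^{-r^2/2+O(r)}$.

*Suppose $w>r/2$ and $\sigma\le0$.* If $k\le r/4$, then $w\sigma\le-r^2/8$. Otherwise $p(k)\ll q^{-r^2/16}$, by (4) and (9). Either way the term is at most $q^{-r^2/16+O(r)}$.

*Suppose $w>r/2$ and $\sigma>0$.* By Corollary I.3.4,
$$q^{w\sigma}p(k)\le q^{\phi(\sigma)-r(r-\sigma)/6+O(r^{13/7})}.$$
If $\sigma\le(1-\frac1{2g})r$, then by II.2.2 the term is at most $q^{-r^2/(12g)+O(r^{13/7})}$.

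Otherwise $\sigma>3r/4$. By Lemma I.1.3 the term vanishes unless $C$ is hyperelliptic and $\mu$ is even. In that case $w\le gr$ by hypothesis, so
$$\phi(\sigma)-\phi(r/2)=(\sigma-r/2)(w-rn-\sigma-r/2)\le-(\sigma-r/2)^2\le-r^2/16.$$
Now apply II.2.2 at $r/2$. ∎

## II.3. Zeros

**3.1. Cosine Polynomials.** The following is a classical consequence of summation by parts, of Eneström-Kakeya type.

**Lemma.** *Let $e_0,\dots,e_N$ be positive, with $e_i=e_{N-i}$ and $e_0\ge e_1\ge\dots\ge e_{\lfloor N/2\rfloor}$. Then $f(\theta)=\sum_ie_i\cos((N-2i)\theta)$ changes sign $N$ times on $(0,\pi)$.*

*Proof.* We have
$$f(\theta)\sin\theta=e_0\sin((N+1)\theta)-\sum_{1\le i\le N/2}(e_{i-1}-e_i)\sin((N+1-2i)\theta).$$
The sum on the right has absolute value less than $e_0$. So $f$ alternates in sign at the points $(k+\frac12)\pi/(N+1)$, $0\le k\le N$. ∎

**3.2. Proof of the Main Theorem, Part (a).** Suppose that (a) fails along a sequence $(q,C,r,w)$ with $g$ fixed, $w\ge2$ and $r\to\infty$. We claim that, on a subsequence, $\xi/c_n$ converges uniformly on $|z|=1$ to a function which is positive at $z=1$ and changes sign $2n$ times. Since $c_n\gg1$, the bracket in (8) may be ignored. After passing to a subsequence, one of three cases holds throughout.

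(i) *$2\le w\le3$.* Put $x=q^{(w/2-1)r}\ge1$. By II.2.1, $c_j=\lambda x^j(1+o(1))$ for $j\ge1$, and $|c_0|\ll q^{w-1}\le\lambda$. If $x\to\infty$, the limit is $z^n+z^{-n}$.

Otherwise we may assume $x\to x_0<\infty$. Then $q^{w-2}\to1$, so $\lambda\sim q+1$ and $\Phi(w)=\Phi(2)+o(q)$. Hence $c_0\sim\lambda$, and the limit is $\sum_{|j|\le n}x_0^{|j|-n}z^j$. Apply Lemma II.3.1 with $N=2n$ and $\arg z=2\theta$.

(ii) *$w>3$, and either $C$ is non-hyperelliptic or $w\le gr$.* Here $c_n\to\infty$. By Proposition II.2.3 the limit is $z^n+z^{-n}$.

(iii) *$C$ is hyperelliptic and $w>gr$.* The $R_\mu$ with $\mu$ odd tend to $0$. For $0\le i\le n$, let $b_i$ be the mean of $q^{w\sigma(V\otimes H^i)}$ over semi-stable $V$ of slope $0$. Thus
$$b_i=q^{-wri}(a_{n-2i}+1).$$
By (2) and the Cauchy-Schwarz inequality, the sequence $b_i$ is log-convex. By Serre duality $b_i=b_{n-i}$. So it is non-increasing for $i\le n/2$, and we may assume $b_i/b_0\to e_i$.

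By II.2.2, $a_n\gg q^{r-1}\to\infty$. Hence $R_{2i}\to e_i$, and the limit is $\sum_{i=0}^ne_iz^{n-2i}$. If $e_1=0$, this is $z^n+z^{-n}$. Otherwise log-convexity gives $e_i\ge e_1^i>0$ for all $i$. Then Lemma II.3.1 with $N=n$ gives $n$ sign changes on each half of the circle.

This proves the claim. Far along the subsequence, $\xi$ therefore has $2n=2g-2$ distinct zeros on $|z|=1$, and $\xi(1)>0$. By (8), $\xi(z)\to-\infty$ as $z$ increases to $Q^{1/2}$. So $\xi$ vanishes at some $z_0\in(1,Q^{1/2})$, and also at $1/z_0$. These correspond to real values of $s$ in $(0,w)$. We have found $2g$ distinct zeros, so they are all the zeros and they are simple. This contradicts the choice of the sequence. ∎

**3.3. Proof of the Main Theorem, Part (b).** Fix $0<w<2$ with $w\ne1$. By (8) and II.2.1, on $|z|=1$ we have
$$\xi=\Phi(w)-\Phi(1)+o(1)\qquad(r\to\infty),$$
uniformly in $q$ and $C$. All terms of the series for $\Phi(w)-\Phi(1)$ have the same sign. The term $k=1$ gives
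$$|\Phi(w)-\Phi(1)|\ge\tfrac14|q^{w-1}-1|\ge\tfrac14|2^{w-1}-1|>0.$$
So $\xi$ has no zero on the circle once $r\ge r_0(g,w)$. ∎

# REFERENCES

[B-PGN] Brambila-Paz, L., Grzegorczyk, I. & Newstead, P.E. Geography of Brill-Noether loci for small slopes, J. Alg. Geom. **6** (1997), 645-669.

[CL] Cohen, H. & Lenstra, H.W. Heuristics on class groups of number fields, Springer LNM **1068** (1984), 33-62.

[GS] van der Geer, G. & Schoof, R. Effectivity of Arakelov divisors and the theta divisor of a number field, Selecta Math. **6** (2000), 377-398.

[HN] Harder, G. & Narasimhan, M.S. On the cohomology groups of moduli spaces of vector bundles on curves, Math. Ann. **212** (1975), 215-248.

[HB] Heath-Brown, D.R. The size of Selmer groups for the congruent number problem, II, Invent. Math. **118** (1994), 331-370.

[LR] Lagarias, J. & Rains, E. On a two-variable zeta function for number fields, Ann. Inst. Fourier **53** (2003), 1-68.

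[Ma] Martens, H.H. On the varieties of special divisors on a curve, J. Reine Angew. Math. **227** (1967), 111-120.

[MR] Mozgovoy, S. & Reineke, M. Moduli spaces of stable pairs and non-abelian zeta functions of curves via wall-crossing, J. Éc. polytech. Math. **1** (2014), 117-146.

[P] Pellikaan, R. On special divisors and the two variable zeta function of algebraic curves over finite fields, in *Arithmetic, Geometry and Coding Theory*, de Gruyter (1996), 175-184.

[Ra] Rathmann, J. The uniform position principle for curves in characteristic $p$, Math. Ann. **276** (1987), 565-579.

[Re] Re, R. Multiplication of sections and Clifford bounds for stable vector bundles on curves, Comm. Algebra **26** (1998), 1931-1944.

[Sh] Shi, Z. Riemann Hypothesis for non-abelian zeta functions of genus 2 curves, arXiv:2511.06729.

[W] Weil, A. *Adeles and Algebraic Groups*, Prog. in Math. **23** (1982).

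[We1] Weng, L. Non-abelian zeta functions for function fields, Amer. J. Math. **127** (2005), 973-1017.

[We2] Weng, L. Zeta functions for function fields, arXiv:1202.3183.

[We3] Weng, L. Riemann Hypothesis for non-abelian zeta functions of curves over finite fields, arXiv:2201.03703.

[WZ1] Weng, L. & Zagier, D. Higher-rank zeta functions for elliptic curves, Proc. Natl. Acad. Sci. USA **117** (2020).

[WZ2] Weng, L. & Zagier, D. Higher-rank zeta functions and $SL_n$-zeta functions for curves, Proc. Natl. Acad. Sci. USA **117** (2020).
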